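\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Coshv}{\mathsf{CoShv}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Entr}{\mathsf{Entr}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\cat}{\mathsf{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PV}{\widehat{\mathcal{P}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}

\title{Cosheaves, Duality and Entrance Paths: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

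\begin{document}
\maketitle

\noindent This note gives short proofs of the two equivalences at the center of Justin Curry's thesis \emph{Sheaves, Cosheaves and Applications}~\cite{curry}. Its two sections are independent.
\begin{itemize}
\item Section~\ref{sec:duality} proves the result that the thesis calls its main theorem: the Poincar\'e--Verdier functor is an equivalence between the bounded derived categories of cellular sheaves and cellular cosheaves (Theorem~\ref{thm:main}). The proof consists of one radial projection and one computation of a $\Hom$ space.
\item Section~\ref{sec:entrance} proves the results on which the thesis spends the most effort: the van Kampen theorem for entrance paths (Theorem~\ref{thm:vk}) and the classification of constructible cosheaves (Theorem~\ref{thm:class}). Both follow from a single monodromy argument.
\end{itemize}
Vector spaces are over a fixed field and may have any dimension.

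\section{Duality: Testing the Equivalence on Closed Cells}
\label{sec:duality}

\begin{quote}
{\em ``The way up and the way down are one and the same.''}
\begin{flushright} --- Heraclitus, Fragment 60 \end{flushright}
\end{quote}

In Section~\ref{subsec:functor} we recall the functor and find its value on a closed cell. In Section~\ref{subsec:main} we show that this value forces it to be an equivalence. The reader needs only cellular cohomology and the first properties of derived categories.

\subsection{Closed Cells and Skyscrapers}
\label{subsec:functor}

As in~\cite{curry}, a \textbf{cell complex} is a space $X$ partitioned into cells which, together with a vertex $\infty$, form a locally finite regular cell structure on the one-point compactification $X^+$. By compactness there are finitely many cells. We write $\sigma\leq\tau$ when $\sigma$ is a face of $\tau$, orient each cell, and let $[\sigma:\tau]$ be the incidence numbers.

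A \textbf{cellular sheaf} is a functor $F$ from the poset of cells of $X$ to $\Vect$, with maps $\rho_{\tau,\sigma}:F(\sigma)\to F(\tau)$. A \textbf{cellular cosheaf} is a contravariant functor $\hG$, with maps $r_{\sigma,\tau}:\hG(\tau)\to\hG(\sigma)$. They form abelian categories $\Shv(X)$ and $\Coshv(X)$, where exactness is checked cell by cell.

\begin{defn}[Elementary Objects]
Let $\sigma$ be a cell and $V$ a vector space. The sheaf $[\sigma]^V$ and the cosheaf $[\hat\sigma]^V$ take the value $V$ on every $\tau\leq\sigma$, with identity maps between these values, and vanish elsewhere. The \textbf{skyscrapers} $S_\sigma^V$ and $\hS_\sigma^V$ are the sheaf and cosheaf with value $V$ on $\sigma$ and zero on all other cells.
\end{defn}

Evaluating a morphism at $\sigma$ gives bijections
\begin{equation}\label{eq:eval}
\Hom(F,[\sigma]^V)\cong\Hom(F(\sigma),V)
\qquad\text{and}\qquad
\Hom([\hat\sigma]^V,\hG)\cong\Hom(V,\hG(\sigma)).
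\end{equation}
In particular $[\sigma]^V$ is injective and $[\hat\sigma]^V$ is projective.

\begin{defn}[The Poincar\'e--Verdier Functor {\cite[\S 12.1]{curry}}]
For a sheaf $F$, let $\PV F$ be the complex of projective cosheaves
\[
(\PV F)^n=\bigoplus_{\dim\tau=n}[\hat\tau]^{F(\tau)},
\]
whose differential has components $[\sigma:\tau]\rho_{\tau,\sigma}$. For a bounded complex of sheaves, apply this to each term and totalize, adding $(-1)^{\dim\tau}d_F$ to the differential on the summand of $\tau$.
\end{defn}

Each $(\PV F)^n$ is exact in $F$, and only finitely many $n$ occur. Hence $\PV$ preserves acyclic complexes and defines a triangulated functor $D^b(\Shv(X))\to D^b(\Coshv(X))$.

\begin{ex}[An Edge]
Let $a$ be an edge with vertices $x$ and $y$. Then $\PV[a]^V$ is the complex $[\hat x]^V\oplus[\hat y]^V\to[\hat a]^V$. Over either vertex this is an isomorphism $V\to V$, so all that survives is a copy of $V$ over $a$, in degree one.
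\end{ex}

The same cancellation occurs in every dimension. Curry states this in~\cite[\S 12.2]{curry}, and we supply a proof. It is the only place in this section where topology is used.

\begin{lem}[Closed Cells Become Skyscrapers]\label{lem:ball}
The quotient map $[\hat\sigma]^V\to\hS^V_\sigma$ on the top term defines a quasi-isomorphism
\[
q:\PV[\sigma]^V\longrightarrow\hS_\sigma^V[-\dim\sigma].
\]
\end{lem}
\begin{proof}
The value of $\PV[\sigma]^V$ on a cell $\lambda$ is the complex $\bigoplus_{\lambda\leq\tau\leq\sigma}V$. For $\lambda=\sigma$ it is $V$ in degree $\dim\sigma$, and for $\lambda\nleq\sigma$ it is zero. Suppose $\lambda<\sigma$. Taking closures in $X^+$, it is then the cellular cochain complex $C^\bullet(\bar\sigma,A;V)$, where $A$ is the subcomplex of faces of $\sigma$ that do not have $\lambda$ as a face. Since $\bar\sigma$ is a ball, it suffices to show that $A$ is contractible.

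Pick a point $x\in\lambda$. For $\lambda\leq\tau\leq\sigma$, regard $\bar\tau$ as a round ball. It contains $x$, and pushing along straight lines away from $x$ deformation retracts $\bar\tau-x$ onto $\partial\tau-x$. Doing this for each such $\tau$, in order of decreasing dimension, deformation retracts $\bar\sigma-x$ onto $A$. But $\bar\sigma-x$ is a round ball minus a boundary point, which is convex.
\end{proof}

\subsection{The Derived Equivalence}
\label{subsec:main}

The theorem below has been reached by several roads. Peter Schneider~\cite{schneider} proved the polysimplicial case in 1998. Maxim Vybornov~\cite{vybornov} and Kohji Yanagawa~\cite{yanagawa} approached it through Koszul duality and incidence algebras. Curry~\cite{curry,curry-dual}, answering a conjecture of Robert MacPherson, introduces a second functor going back, identifies the composite with the identity on elementary injectives, and extends that identification to complexes using a structure theorem for injectives. More recently Ko Aoki~\cite{aoki} characterized the finite posets that have such a duality. His proof compares recollements of stable $\infty$-categories, and obtains the counterpart of Lemma~\ref{lem:ball} from Lefschetz duality.

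We use no second functor and no gluing. Instead we follow Beilinson's method~\cite{beilinson} of testing a functor on generators. The test is immediate here because $\PV F$ has exactly one projective summand for each cell, and a skyscraper detects exactly one of them. This trade of injectives for simple objects, and of simple objects for projectives, is the familiar pattern of Koszul duality~\cite{bgs,vybornov}, but we need none of that theory.

\begin{thm}[Equivalence]\label{thm:main}
For every cell complex $X$, the functor $\PV:D^b(\Shv(X))\to D^b(\Coshv(X))$ is an equivalence of triangulated categories.
\end{thm}
\begin{proof}
\emph{Generators.} If a sheaf $F$ vanishes on cells of dimension greater than $n$, then the kernel and cokernel of the map $F\to\bigoplus_{\dim\sigma=n}[\sigma]^{F(\sigma)}$ given by~\eqref{eq:eval} vanish on cells of dimension greater than $n-1$. By induction, the triangulated subcategory generated by the $[\sigma]^V$ contains every sheaf, so it is all of $D^b(\Shv(X))$. Reversing arrows, the $[\hat\sigma]^V$ generate $D^b(\Coshv(X))$.

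\emph{Fully faithful.} By the five lemma, applied in each variable, it suffices to show that the first arrow in
\[
\Hom_{D^b}\big(F,[\sigma]^V[n]\big)
\xrightarrow{\ \PV\ }
\Hom_{D^b}\big(\PV F,\PV[\sigma]^V[n]\big)
\xrightarrow{\ q\ }
\Hom_{D^b}\big(\PV F,\hS_\sigma^V[n-\dim\sigma]\big)
\]
is bijective for every sheaf $F$ and every integer $n$. The second arrow is bijective by Lemma~\ref{lem:ball}, so we consider the composite. Since $[\sigma]^V$ is injective and $\PV F$ is a bounded complex of projectives, both outer groups consist of chain maps up to homotopy.

By~\eqref{eq:eval}, the left group is $\Hom(F(\sigma),V)$ if $n=0$ and is zero otherwise. The same is true of the right group: by~\eqref{eq:eval}, a summand $[\hat\tau]^{F(\tau)}$ of $\PV F$ has no non-zero map to $\hS^V_\sigma$ unless $\tau=\sigma$, in which case the maps are $\Hom(F(\sigma),V)$. For $n=0$ both identifications are evaluation at $\sigma$, and $f$ and $q\circ\PV f$ have the same value there. So the composite is the identity of $\Hom(F(\sigma),V)$.

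\emph{Essentially surjective.} The essential image of a fully faithful triangulated functor is a triangulated subcategory. This one contains the generators, because $\PV S_\sigma^V=[\hat\sigma]^V[-\dim\sigma]$ by definition.
\end{proof}

The same words prove the theorem for finite-dimensional vector spaces.

\begin{rmk}[The Inverse]
Curry's formula for the inverse can be recovered afterwards. For a bounded complex of cosheaves $\hG$, put $(\mathcal{P}\hG)^m=\bigoplus_\sigma[\sigma]^{\hG^{m+\dim\sigma}(\sigma)}$, with differential built from $[\sigma:\tau]r_{\sigma,\tau}$ and $(-1)^{\dim\sigma}d_{\hG}$. By~\eqref{eq:eval}, the complexes $\Hom^\bullet(\PV F,\hG)$ and $\Hom^\bullet(F,\mathcal{P}\hG)$ both have degree $n$ term $\bigoplus_\sigma\Hom^{n+\dim\sigma}(F(\sigma),\hG(\sigma))$. Multiplying the summand of each $p$-cell by $(-1)^{np+p(p+1)/2}$ matches their differentials $f\mapsto df-(-1)^nfd$. These complexes compute derived morphisms, since $\PV F$ consists of projectives and $\mathcal{P}\hG$ of injectives. Thus $\mathcal{P}$ is right adjoint to the equivalence $\PV$, and the two form an adjoint equivalence.
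\end{rmk}

\section{Entrance Paths: Comparing a Path with Its Neighbors}
\label{sec:entrance}

\begin{quote}
{\em ``Caminante, no hay camino, se hace camino al andar.''}\footnote{``Traveler, there is no path; the path is made by walking.''}
\begin{flushright} --- Antonio Machado, Proverbios y cantares \end{flushright}
\end{quote}

MacPherson observed that constructible sheaves are governed by paths that cross the strata in one direction only. David Treumann~\cite{treumann} published a version that uses tame homotopies. Jon Woolf~\cite{woolf} removed tameness for sheaves and cosheaves of sets by passing through \'etale and branched covers, and Jacob Lurie~\cite[App.~A]{lurie} proved an $\infty$-categorical version. For cosheaves of vector spaces, Curry~\cite[\S 11.2]{curry} deduces the classification from a van Kampen theorem, proved with David Lipsky by straightening a triangulation of the square and sweeping a path across it. The closest work to ours is the streamlined account of Curry and Amit Patel~\cite{curry-patel}. They avoid the sweep by replacing homotopy with a relation generated by elementary moves, and they again derive the cosheaf axiom from van Kampen.

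The common difficulty is that a homotopy may cut the square into a complicated pattern of strata. Our proof never looks at that pattern. As in the classical monodromy theorem, it fixes one path of the homotopy and compares it with the paths nearby. This works for arbitrary homotopies. We will also see that the cosheaf axiom does not depend on van Kampen.

\subsection{Cone Neighborhoods}

Let $X$ be a Thom--Mather stratified space, for example a Whitney stratified space. An \textbf{entrance path} is a path $\gamma:[0,\ell]\to X$, with $\ell\geq0$, along which the dimension of the ambient stratum never increases. Under concatenation these are the morphisms of a category $\Path(X)$ whose objects are the points of $X$. The \textbf{entrance path category} $\Entr(X)$ is the quotient that identifies two paths if, after rescaling to $[0,1]$, they are homotopic through entrance paths with fixed endpoints.

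\begin{defn}[Cones and Cores]
A \textbf{cone neighborhood} of $x$ is an open set $U$ identified with an open cone $S\times[0,\infty)/S\times\{0\}$ with vertex $x$, where $S$ is compact Hausdorff,\footnote{The cone on the empty set is a point.} such that
\begin{enumerate}
\item[(a)] each open ray $\{p\}\times(0,\infty)$ lies in a single stratum, and
\item[(b)] every stratum meeting $U$, other than the stratum of $x$, has larger dimension than that of $x$.
\end{enumerate}
The \textbf{core} of $U$ is its intersection with the stratum of $x$. An entrance path is \textbf{short in $U$} if it lies in $U$ and ends in the core.
\end{defn}

We take one fact from stratification theory, which the thesis also assumes: a point in a stratum of dimension $i$ has a neighborhood homeomorphic, in a stratum-preserving way, to $\RR^i\times C(L)$, where $C(L)$ is the open cone on a compact stratified space~\cite{mather}, \cite[Part~I, \S 1.4]{gm}. Scaling both factors at once makes this a cone neighborhood. The truncations $U_\epsilon$ at radius $\epsilon$ are again cone neighborhoods, and since $S$ is compact they form a neighborhood basis at the vertex.

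Write $c\cdot y$ for scaling in the cone. The \textbf{radial path} $t\mapsto(1-t)\cdot y$ is an entrance path from $y$ to the vertex. Versions of the next lemma appear in all of~\cite{treumann,woolf,curry,curry-patel}.

\begin{lem}[Core Points are Terminal]\label{lem:terminal}
Every point in the core of a cone neighborhood $U$ is a terminal object of $\Entr(U)$.
\end{lem}
\begin{proof}
Let $\gamma:[0,1]\to U$ be an entrance path from $y$ to the vertex, and define $K(a,b)=(1-b)\cdot\gamma(a)$ on the unit square. The dimension of the stratum of $K(a,b)$ is non-increasing in $a$ and in $b$, so $K$ carries coordinatewise non-decreasing paths to entrance paths. The two edge paths from $(0,0)$ to $(1,1)$ go to $\gamma$ and to the radial path of $y$, each followed by a constant path. Linear interpolation between the edge paths shows that these are equal in $\Entr(U)$. So the vertex is terminal. Any other core point is isomorphic to the vertex, because its radial path stays in one stratum and can be reversed.
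\end{proof}

\begin{lem}[Cutting into Short Paths]\label{lem:cut}
Let $\cU$ be an open cover of the image of an entrance path $\gamma$. Then $\gamma$ is a concatenation of paths, each short in a cone neighborhood contained in a member of $\cU$.
\end{lem}
\begin{proof}
Call $t\in[0,\ell]$ good if $\gamma|_{[0,t]}$ is such a concatenation. The number $0$ is good; let $c$ be the supremum of the good numbers. Choose a cone neighborhood $U$ of $\gamma(c)$ inside a member of $\cU$, and $\delta>0$ such that $\gamma(t)\in U$ for $|t-c|\leq\delta$. Take a good $a\geq c-\delta$ and put $b=\min(c+\delta,\ell)$. Since $b\geq c$, condition (b) puts $\gamma(b)$ in the core. So $\gamma|_{[a,b]}$ is short in $U$ and $b$ is good. Hence $b\leq c$, which forces $b=\ell$.
\end{proof}

\subsection{Monodromy and the van Kampen Theorem}

\begin{lem}[Monodromy]\label{lem:monodromy}
Let $\cU$ be an open cover of $X$ and $T:\Path(X)\to\cat$ a functor. Suppose that $T(\alpha)=T(\beta)$ whenever $\alpha$ and $\beta$ have the same endpoints and are short in a common cone neighborhood contained in a member of $\cU$. Then $T$ factors through $\Entr(X)$.
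\end{lem}
\begin{proof}
Rescaling does not change the value of $T$ on such a short path, and hence, by Lemma~\ref{lem:cut}, on any path. It remains to show that for a homotopy $h(s,t)$ through entrance paths with fixed endpoints, $T(h(s,-))$ is a locally constant function of $s$.

Fix $s_0$. Cut $\gamma=h(s_0,-)$ at times $0=t_0<\cdots<t_n=1$ into pieces $\gamma_i$, short in cone neighborhoods $U_i$ as in Lemma~\ref{lem:cut}. For $0<i<n$ choose a cone neighborhood $V_i\subseteq U_i\cap U_{i+1}$ of $\gamma(t_i)$. For $s$ near $s_0$, the path $\gamma'=h(s,-)$ sends $[t_{i-1},t_i]$ into $U_i$ and $t_i$ into $V_i$. Let $\gamma_i'$ be its pieces, let $\rho_i$ be the radial path of $\gamma'(t_i)$ in $V_i$, and let $\rho_0$ and $\rho_n$ be identities. We get a ladder of entrance paths.
\[
\xymatrix@C=3em{
\gamma'(t_0)\ar[r]^{\gamma'_1}\ar@{=}[d] & \gamma'(t_1)\ar[r]^-{\gamma'_2}\ar[d]^{\rho_1} & \cdots\ar[r] & \gamma'(t_{n-1})\ar[r]^{\gamma'_n}\ar[d]^{\rho_{n-1}} & \gamma'(t_n)\ar@{=}[d]\\
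\gamma(t_0)\ar[r]_{\gamma_1} & \gamma(t_1)\ar[r]_-{\gamma_2} & \cdots\ar[r] & \gamma(t_{n-1})\ar[r]_{\gamma_n} & \gamma(t_n)
}
\]
Both routes around the $i$th square are short in $U_i$. So $T$ makes every square commute, and $T(\gamma')=T(\gamma)$.
\end{proof}

\begin{thm}[Van Kampen]\label{thm:vk}
Let $\cU=\{U_i\}$ be an open cover of $X$, with nerve $N(\cU)$ and finite intersections $U_I$. Then
\[
\Entr(X)\cong\varinjlim_{I\in N(\cU)}\Entr(U_I).
\]
\end{thm}
\begin{proof}
Let $\phi_I:\Entr(U_I)\to\cat$ be a cocone. Define $T:\Path(X)\to\cat$ on $x\in U_i$ by $\phi_i(x)$. Define it on a path by cutting the path into pieces that lie in members of $\cU$, applying the corresponding $\phi_i$, and composing. The choices do not matter, because two subdivisions have a common refinement and $\phi_i$ agrees with $\phi_j$ on $U_i\cap U_j$. By Lemma~\ref{lem:terminal} the hypothesis of Lemma~\ref{lem:monodromy} holds, so $T$ descends to $\Entr(X)$. It restricts to each $\phi_I$, and any functor that does so is given by the same formula.
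\end{proof}

\subsection{The Classification}

Recall that a functor $\hF$ from the open sets of $X$ to $\Vect$ is a \textbf{cosheaf} if it sends each open cover to a colimit over its nerve. Equivalently, $\Hom(\hF(-),W)$ is a sheaf for every vector space $W$. The \textbf{costalk} at $x$ is $\hF_x=\varprojlim_{V\ni x}\hF(V)$, and we write $\pi_{x,V}:\hF_x\to\hF(V)$ for its projections.

\begin{defn}[Constructible Cosheaves]
A cosheaf is \textbf{constructible} if its linear dual sheaf restricts to a locally constant sheaf on every stratum.
\end{defn}

This is the definition in the thesis, without the requirement that costalks be finite-dimensional. The thesis takes the next lemma from Goresky and MacPherson~\cite{gm2}. We prove it with the usual lifting argument for covering spaces.

\begin{lem}[Costalks are Attained on Cones]\label{lem:costalk}
If $\hF$ is constructible and $z$ is in the core of a cone neighborhood $U$, then $\pi_{z,U}$ is an isomorphism.
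\end{lem}
\begin{proof}
Let $F$ be the dual sheaf. Its \'etale space is a covering space over each stratum. We claim that $F(U)\to F_z$ is bijective.

First let $z$ be the vertex. A germ at $z$ is represented by a section over some $U_\epsilon$. Unique path lifting extends this to a section $s$ over $U$ that is continuous along each open ray, and $s$ is the only candidate for a continuous section with the given germ. To see that $s$ is continuous, fix $p\in S$ and let $R$ be the set of $r>0$ such that $s$ is continuous near $(p,r)$. This set is open and contains $(0,\epsilon)$. Let $r_0>0$ lie in its closure, and choose a continuous section $s'$ through $s(p,r_0)$ over an open box $N\times J$, with $J$ an interval. By unique lifting $s=s'$ on $\{p\}\times J$. Pick $r\in R\cap J$. Near $(p,r)$ both sections are continuous, so after shrinking $N$ they agree on $N\times\{r\}$. By unique lifting they agree on $N\times J$. Thus $r_0\in R$, and so $R=(0,\infty)$.

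For any other core point $z$, lifting its radial path gives a bijection between the stalks at $z$ and at the vertex, and this matches the two germs of each section over $U$. The claim follows.

Consequently $F(U)\to F(U')$ is bijective for every cone neighborhood $U'\subseteq U$ of $z$. This map is the transpose of $\hF(U')\to\hF(U)$, which is therefore bijective as well. Such $U'$ form a neighborhood basis at $z$, so $\pi_{z,U}$ is bijective.
\end{proof}

\begin{thm}[Constructible Cosheaves are Representations]\label{thm:class}
The formula
\[
T\rightsquigarrow\hT,\qquad\hT(V)=\varinjlim_{\Entr(V)}T,
\]
defines an equivalence from $\Fun(\Entr(X),\Vect)$ to the category of constructible cosheaves on $X$. The costalk of $\hT$ at $x$ is $T(x)$, so finite-dimensional representations correspond to cosheaves with finite-dimensional costalks.
\end{thm}
\begin{proof}
\emph{From representations to cosheaves.} A map $\hT(V)\to W$ is a family of maps $f_y:T(y)\to W$, for $y\in V$, such that $f_z\circ T(\gamma)=f_y$ for every entrance path $\gamma$ from $y$ to $z$ in $V$. Cutting $\gamma$ into pieces shows that this condition can be checked on any open cover of $V$. So these families form a sheaf, and $\hT$ is a cosheaf.

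If $z$ is in the core of a cone neighborhood $U$, then $T(z)\to\hT(U)$ is an isomorphism by Lemma~\ref{lem:terminal}. Hence $\hT_z\cong T(z)$, and $\pi_{z,V}$ is the canonical map into the colimit. It also follows that the sections of the dual sheaf over $U$ map bijectively to each stalk on the core. So the dual sheaf is constant on the core, and $\hT$ is constructible.

\emph{From cosheaves to representations.} Let $\hF$ be constructible and put $T(x)=\hF_x$. We will define $T$ on paths so that
\begin{equation}\label{eq:cocone}
\pi_{z,V}\circ T(\gamma)=\pi_{y,V}
\qquad\text{whenever $\gamma$ runs from $y$ to $z$ inside an open set $V$.}
\end{equation}
By Lemma~\ref{lem:costalk}, this forces the value $\pi_{z,U}^{-1}\circ\pi_{y,U}$ on a path that is short in $U$. So we cut $\gamma$ into pieces, short in cone neighborhoods $U_i$, and define $T(\gamma)$ by composing these values. This composite satisfies~\eqref{eq:cocone} for any $V$ containing all the $U_i$, since each factor does.

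Given two such cuttings, superimpose them. Then use Lemma~\ref{lem:cut} to cut each resulting piece again, with cone neighborhoods contained in both of the cone neighborhoods assigned to that piece. By the previous observation with $V=U_i$, the third cutting gives the same composite as each of the first two. Hence $T$ is a well-defined functor on $\Path(X)$, and~\eqref{eq:cocone} holds in general because we may cut inside $V$. Its value on a path short in $U$ depends only on the endpoints, so Lemma~\ref{lem:monodromy} makes $T$ a representation of $\Entr(X)$. Maps of cosheaves commute with the $\pi$'s, so $T$ is functorial in $\hF$.

\emph{The constructions are inverse.} If we start with a representation $T$, then $T$ itself satisfies~\eqref{eq:cocone} for the cosheaf $\hT$, so we recover $T$. If we start with $\hF$, then~\eqref{eq:cocone} defines a natural map of cosheaves $\hT\to\hF$. On a cone neighborhood of $x$ it is the isomorphism $\pi_{x,U}$. Applying $\Hom(-,W)$ gives a map of sheaves that is bijective on a basis, hence on stalks, hence on every open set. As $W$ is arbitrary, $\hT\to\hF$ is an isomorphism.
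\end{proof}

The first step explains why van Kampen was not needed:
\begin{quote}
\begin{center}
\emph{A colimit over a category can be computed from generating arrows alone.}
\end{center}
\end{quote}

\subsection{Tame and Definable Variants}

The thesis states van Kampen for \textbf{tame} homotopies, meaning those for which some triangulation of the square has each open simplex mapped into one stratum. It also states it for definable paths and homotopies in an analytic-geometric category. The proofs of Theorems~\ref{thm:vk} and~\ref{thm:class} apply in both settings. Lemma~\ref{lem:monodromy} treats every homotopy, so we need only check that the paths and homotopies we constructed are allowed.

\begin{itemize}
\item \textbf{Tame homotopies.} The only homotopies we constructed are in Lemma~\ref{lem:terminal}. By condition (b), an entrance path stays in one stratum for as long as the dimension is constant, so it changes stratum finitely many times. For each of those homotopies the preimages of the strata therefore form a finite semialgebraic partition of the square, and such a partition can be triangulated.

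\item \textbf{Definable paths.} Suppose $X$ and its strata are definable. Inside a small closed coordinate ball about $x$, the strata form a finite family of sets in an o-minimal structure~\cite{vdd-miller}. Any such family has a compatible definable triangulation with $x$ as a vertex~\cite[Ch.~8]{vdd}. Small open stars of $x$ are then cone neighborhoods with definable scaling. If we use only these, the radial paths are definable, and so are the homotopies of Lemma~\ref{lem:terminal} when $\gamma$ is definable.
\end{itemize}

\begin{thebibliography}{BGS96}

\bibitem[Aok23]{aoki} K.~Aoki. Posets for which Verdier duality holds. \emph{Selecta Math.} 29, 2023. arXiv:2202.05312.

\bibitem[Bei78]{beilinson} A.~Beilinson. Coherent sheaves on $\mathbf{P}^n$ and problems of linear algebra. \emph{Funct. Anal. Appl.} 12, 1978.

\bibitem[BGS96]{bgs} A.~Beilinson, V.~Ginzburg and W.~Soergel. Koszul duality patterns in representation theory. \emph{J. Amer. Math. Soc.} 9, 1996.

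\bibitem[CP20]{curry-patel} J.~Curry and A.~Patel. Classification of constructible cosheaves. \emph{Theory Appl. Categ.} 35, 2020. arXiv:1603.01587.

\bibitem[Cur14]{curry} J.~Curry. \emph{Sheaves, Cosheaves and Applications}. PhD thesis, University of Pennsylvania, 2014. arXiv:1303.3255.

\bibitem[Cur18]{curry-dual} J.~Curry. Dualities between cellular sheaves and cosheaves. \emph{J. Pure Appl. Algebra} 222, 2018. arXiv:1607.06942.

\bibitem[DM96]{vdd-miller} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 1996.

\bibitem[Dri98]{vdd} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[GM83]{gm2} M.~Goresky and R.~MacPherson. Intersection homology II. \emph{Invent. Math.} 72, 1983.

\bibitem[GM88]{gm} M.~Goresky and R.~MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.

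\bibitem[Lur17]{lurie} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Mat12]{mather} J.~Mather. Notes on topological stability. \emph{Bull. Amer. Math. Soc.} 49, 2012.

\bibitem[Sch98]{schneider} P.~Schneider. Verdier duality on the building. \emph{J. Reine Angew. Math.} 494, 1998.

\bibitem[Tre09]{treumann} D.~Treumann. Exit paths and constructible stacks. \emph{Compos. Math.} 145, 2009. arXiv:0708.0659.

\bibitem[Vyb99]{vybornov} M.~Vybornov. Sheaves on triangulated spaces and Koszul duality. 1999. arXiv:math/9910150.

\bibitem[Woo09]{woolf} J.~Woolf. The fundamental category of a stratified space. \emph{J. Homotopy Relat. Struct.} 4, 2009. arXiv:0811.2580.

\bibitem[Yan05]{yanagawa} K.~Yanagawa. Dualizing complex of the incidence algebra of a finite regular cell complex. \emph{Illinois J. Math.} 49, 2005. arXiv:math/0407383.

\end{thebibliography}

\end{document}
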